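\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{{\rm d}}
\def\mP{{\rm P}}
\def\mE{{\rm E}}
\def\one{{\bf 1}}
\def\cS{\mathcal{S}}
\def\ls{\lambda^*}
\def\eps{\varepsilon}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\bf Lower deviations for the supremum of the support of super-Brownian motion: the whole range and the sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_t$ be the supremum of the support of a supercritical super-Brownian motion and let $\cS$ be the survival event. Ren, Song and Zhang found the asymptotics of $\P(M_t\le x_t|\cS)$ for $x_t$ proportional to $t$, under an $L(\log L)^{2+\eps}$ condition and a polynomial growth condition on the branching mechanism. We find an asymptotic equivalent along every $x_t$ for which this probability tends to zero. Our only assumption is the Keller--Osserman condition, without which $M_t=\infty$ on $\cS$. We then show that the general formula reduces to a closed form under a sharp tail condition with logarithmic exponent $2/3$, and that the power-law prefactors of Ren, Song and Zhang are correct if and only if the $L(\log L)^2$ condition holds.
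\end{abstract}

\section{Introduction}
\subsection{Super-Brownian motion}

Throughout the paper
$$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y\big)n(\d y),\qquad\lambda\ge0,$$
is a branching mechanism with $\alpha>0$, $\beta\ge0$, $\int_0^\infty(y\wedge y^2)n(\d y)<\infty$ and $\psi(\infty)=\infty$. Its positive root is $\ls$. We use the constants
$$q=\psi'(\ls),\quad c=\sqrt{2\alpha},\quad\rho=\sqrt{1+q/\alpha},\quad\gamma=c(\rho-1),\quad\kappa=c+\gamma,\quad\nu=\tfrac32(\rho-1),$$
which satisfy $q=c\gamma+\gamma^2/2$. Let $(B_t,\mP_x)$ be a standard Brownian motion, with $\mP=\mP_0$, transition density $p_t$ and semigroup $P_t$.

Let $(X_t,\P_\mu)$ be the super-Brownian motion on $\R$ with branching mechanism $\psi$ (see \cite{Li}), and put $\P=\P_{\delta_0}$. For Borel $g:\R\to[0,\infty]$ define, with $0\cdot\infty=0$,
$$V_tg(x)=-\log\E_{\delta_x}e^{-\langle g,X_t\rangle}.$$
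For bounded $g$ this is the solution with initial value $g$ of the F-KPP equation
\begin{equation}\label{kpp}
\partial_tu=\tfrac12\partial_x^2u-\psi(u).
\end{equation}
Set $M_t=\sup\{x:X_t(x,\infty)>0\}$, with $\sup\emptyset=-\infty$, and $\cS=\{X_t\neq0\text{ for all }t\}$. For $f$ in the class $\mathcal B_b^+$ of bounded nonnegative Borel functions we study
$$Q_f(t,x)=\E\Big(e^{-\int f(y-x)X_t(\d y)};\,M_t\le x\,\Big|\,\cS\Big).$$
Thus $Q_0(t,x)=\P(M_t\le x|\cS)$. Put $\check f(y)=f(-y)\one_{\{y\ge0\}}$, $g_f=\infty\one_{(-\infty,0)}+\check f$ and
$$u_f(t,x)=V_tg_f(x)=-\log\E\Big(e^{-\int f(y-x)X_t(\d y)};\,M_t\le x\Big).$$

Ren, Song and Zhang \cite{RSZ1,RSZ2} work under two assumptions:
\begin{itemize}
\item[]{\bf(H1)} $\int_1^\infty y(\log y)^{2+\eps}n(\d y)<\infty$ for some $\eps>0$;
\item[]{\bf(H2)} $\psi(\lambda)\ge-a\lambda+b\lambda^{1+\vartheta}$ for all $\lambda>0$, for some $a,b>0$ and $\vartheta\in(0,1]$.
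\end{itemize}
Let $\mathcal H=\{f\in\mathcal B_b^+:\int_0^\infty ye^{cy}f(-y)\d y<\infty\}$ and $\bar m(t)=ct-\frac3{2c}\log t$. By \cite[Theorem 1.3]{RSZ1}, under (H1)--(H2) and for $f\in\mathcal H$,
\begin{equation}\label{rsz}
\lim_{t\to\infty}u_f(t,\bar m(t)+z)=w_f(z),
\end{equation}
where $w_f$ is a decreasing traveling wave of \eqref{kpp} with speed $c$. The main theorems of \cite{RSZ2} state that, under the same assumptions and for fixed $\delta<1$, $Q_f(t,c\delta t)$ is asymptotic to a constant multiple of
\begin{equation}\label{three}
\begin{cases}
t^{\nu}e^{-\gamma c(1-\delta)t},&1-\rho<\delta<1,\\
t^{\nu/2}e^{-\gamma\kappa t},&\delta=1-\rho,\\
t^{-1/2}e^{-(q+\alpha\delta^2)t},&\delta<1-\rho.
\end{cases}
\end{equation}
In the third case $f$ may be any element of $\mathcal B_b^+$.

\subsection{Main results}

The phase transition in \eqref{three} was found by Derrida and Shi \cite{DS} for binary branching Brownian motion. For that model Chen, He and Mallein \cite{CHM} proved the precise asymptotics. They also treated moderate deviations, stated formulas for the critical window in a remark, and expected $L(\log L)^2$ to suffice for general offspring laws. For super-Brownian motion, Ren, Yang and Zhang \cite{RYZ} proved convergence of the extremal process without (H2), under a polynomial moment condition. Chen and Hou \cite{CH} recently studied the related small value probabilities of the derivative martingale, under $L(\log L)^2$ and the condition (KO) below.

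We remove (H1) and (H2), allow an arbitrary level $x$, and determine when \eqref{three} is true. The answers involve three conditions:
\begin{itemize}
\item[]{\bf(KO)} $\int^\infty\big(\int_{\ls}^\xi\psi(\lambda)\d\lambda\big)^{-1/2}\d\xi<\infty$;
\item[]{\bf(M1)} $\int_z^\infty y\,n(\d y)=o\big((\log z)^{-2/3}\big)$ as $z\to\infty$;
\item[]{\bf(M2)} $\int_1^\infty y(\log y)^2n(\d y)<\infty$.
\end{itemize}
We have (H1)$\Rightarrow$(M2)$\Rightarrow$(M1) and (H2)$\Rightarrow$(KO), and no converse holds. For instance, (KO) holds if $\psi(\lambda)$ is of order $\lambda(\log\lambda)^a$ at infinity with $a>2$.

The Keller--Osserman condition (KO) is Sheu's criterion for compactness of the range \cite{Sheu}. Our first result says that it is also needed at a fixed time. It is close to results of Nguyen Phuoc and V\'eron \cite{NV} on the heat equation with absorption, and we include a short proof.

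\begin{theorem}\label{t:KO}
If (KO) fails, then $\P(M_t=\infty|\cS)=1$ for every $t>0$.
\end{theorem}

Without a moment condition $\bar m$ is the wrong centering. Put $h(t,x)=V_t(\ls\one_{(-\infty,0)})(x)$, and define $m$ and the delay $\ell$ by
$$h(t,m(t))=\ls/2,\qquad m(0)=0,\qquad\ell(t)=ct-m(t).$$
Thus $m(t)$ is the median of the rightmost particle of the skeleton branching Brownian motion of $X$ \cite{BKM}. Let $w$ be the decreasing solution of
$$\tfrac12w''+cw'=\psi(w),\qquad w(-\infty)=\ls,\quad w(0)=\ls/2,\quad w(\infty)=0.$$
Call $f\in\mathcal B_b^+$ \emph{admissible} if $f$ vanishes near $-\infty$, or if (M2) holds and $f\in\mathcal H$.

\begin{proposition}\label{p:front}
Assume (KO). For each admissible $f$ there is $a_f\in[0,\infty)$ such that $u_f(t,m(t)+z)\to w(z-a_f)$ as $t\to\infty$, for all $z\in\R$. If $f$ has compact support, then $a_{\eta f}\to a_0$ as $\eta\downarrow0$.
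\end{proposition}

In particular $M_t-m(t)$ converges in law given $\cS$, and $Q_0(t,x_t)\to0$ if and only if $m(t)-x_t\to\infty$. With $A(\lambda)=\psi(\lambda)+q(\ls-\lambda)$ and $v_f(t,\cdot)=V_t(g_f+\ls)-V_tg_f$, put
$$K_f=\frac{e^{-\gamma a_f}}{e^{\ls}-1}\int_\R e^{-\gamma z}A(w(z))\d z,\qquad
\Lambda_f(\theta)=\lim_{t\to\infty}e^{(q-\theta^2/2)t}\int_\R e^{-\theta z}v_f(t,z)\d z.$$

\begin{theorem}\label{t:main}
Assume (KO), and let $x=x_t$ satisfy $m(t)-x\to\infty$ as $t\to\infty$.
\begin{itemize}
\item[(1)] If $\liminf x/t\ge-\gamma$ and $f$ is admissible, then $K_f\in(0,\infty)$ and
$$Q_f(t,x)\sim K_f\int_0^te^{-q(t-s)}p_{t-s}(m(s)-x)\,\d s.$$
\item[(2)] If $f\in\mathcal B_b^+$, then $\Lambda_f(\theta)$ exists in $(0,\infty)$ for all $\theta>\gamma$. If $\limsup x/t<-\gamma$, then
$$Q_f(t,x)\sim\frac{\Lambda_f(-x/t)}{e^{\ls}-1}\,e^{-qt}p_t(x).$$
\end{itemize}
\end{theorem}

Here $t$ may tend to infinity along any sequence, and every sequence $(t,x_t)$ with $Q_0(t,x_t)\to0$ has a subsequence covered by (1) or (2). So the theorem includes moderate deviations, both sides of the critical window, and the case $x/t\to-\infty$.

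The function $m$ in (1) depends on the fine behavior of $\psi$ at $0$. For nonlinearities with a logarithmic singularity, Bouin and Henderson \cite{BH} showed that the delay can be any power of $t$ below the first. The next two theorems say when the integral in (1) simplifies.

\begin{theorem}\label{t:M1}
Assume (KO). The following are equivalent.
\begin{itemize}
\item[(a)] Condition (M1) holds.
\item[(b)] $\ell(t)=o(\sqrt t)$.
\item[(c)] Whenever $m(t)-x\to\infty$ and $\liminf x/t>-\gamma$,
$$\P(M_t\le x|\cS)\sim\frac{K_0}\kappa\exp\Big\{-\gamma(ct-x)+\gamma\,\ell\Big(\frac{x+\gamma t}\kappa\Big)\Big\}.$$
\end{itemize}
If they hold, then for all $x$ and $f$ as in Theorem \ref{t:main}(1),
\begin{equation}\label{closed}
Q_f(t,x)\sim\frac{K_f}\kappa\,e^{-\gamma(ct-x)}\,\mE\big[e^{\gamma\ell(\sigma)};\sigma>0\big],\qquad\sigma=\frac{x+\gamma t+B_t}\kappa.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:M2}
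Assume (KO). The limit $\ell_\infty=\lim_{t\to\infty}(\bar m(t)-m(t))$ exists in $(-\infty,\infty]$, and it is finite if and only if (M2) holds. Under (M2), for all $f\in\mathcal H$ and all $x$ as in Theorem \ref{t:main}(1),
\begin{equation}\label{explicit}
Q_f(t,x)\sim\frac{K_fe^{\gamma\ell_\infty}}{\kappa^{1+\nu}}\,e^{-\gamma(ct-x)}\,\mE\big[(x+\gamma t+B_t)_+^\nu\big].
\end{equation}
If (M2) fails, then for every $\delta\in[1-\rho,1)$ the ratio of $Q_0(t,c\delta t)$ to \eqref{three} tends to infinity.
\end{theorem}

Taking $x=c\delta t$ recovers the three theorems of \cite{RSZ2}. With a positive finite constant, each of the first two lines of \eqref{three} holds if and only if (KO) and (M2) hold. The third holds if and only if (KO) holds.

\begin{corollary}
Assume (KO). Suppose that $x$ is as in Theorem \ref{t:main}(1), or that $x/t\to-\theta\in(-\infty,-\gamma)$. Given $\{M_t\le x\}\cap\cS$, the measure $X_t-x$ converges in distribution for the vague topology. For $f\in C_c^+(\R)$ the Laplace functional of the limit is $e^{-\gamma(a_f-a_0)}$ in the first case and $\Lambda_f(\theta)/\Lambda_0(\theta)$ in the second.
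\end{corollary}

\begin{pf}
The conditional Laplace functional is $Q_f/Q_0$. It has the stated limit by Theorem \ref{t:main} and the continuity of $\Lambda_f$ (Lemma \ref{l:Lambda}). With $\eta f$ in place of $f$, the limit tends to $1$ as $\eta\downarrow0$, by Proposition \ref{p:front} and Lemma \ref{l:Lambda}. Hence $\langle f,X_t-x\rangle$ converges in law for each $f\in C_c^+(\R)$, which suffices \cite[Chapter 4]{Kal}.
\end{pf}

As in \cite{DS,CHM,RSZ2}, we analyze a Duhamel formula whose source is quadratically small behind the front. Those papers obtain it from the first branching time. We instead linearize around the spatially constant solution that starts from $+\infty$. This gives a nonnegative source that stays bounded near time $0$, so (H2) is not needed. To dispense with (H1), we replace Bramson's estimates \cite{Br} by an argument that combines the classical steepness method \cite{KPP,McK} with the subadditivity of $V_t$ (Proposition \ref{p:shift}).

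Below, $C$ is a finite positive constant that may vary from line to line, and $\sim$ means that the ratio tends to $1$.

\section{Preliminaries}
\subsection{The F-KPP equation}

The operators $V_t$ form a monotone semigroup and commute with translations and increasing limits. Bounded solutions of \eqref{kpp} are classical for $t>0$, with $x$-derivative bounded uniformly on $t\ge1$. The function $\psi'+\alpha$ is increasing and concave, and vanishes at $0$. The function
$$r(\lambda)=\alpha+\psi(\lambda)/\lambda$$
is increasing, with $r(0+)=0$. For bounded $g$ the Feynman--Kac formula reads
\begin{equation}\label{FK}
V_tg(x)=e^{\alpha t}\,\mE_x\Big[g(B_t)\exp\Big\{-\int_0^tr\big(V_{t-s}g(B_s)\big)\d s\Big\}\Big].
\end{equation}
Since $r$ is increasing, it gives, for $\eta\in[0,1]$, constants $N$ and Borel sets $E$,
\begin{gather}
V_t(g_1+g_2)\le V_tg_1+V_tg_2,\qquad V_t(\eta g)\ge\eta V_tg,\qquad V_tg\le e^{\alpha t}P_tg,\label{sub}\\
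V_t(N\one_E)\ge V_t(N)\,P_t\one_E.\label{low}
\end{gather}
These extend to unbounded functions by monotone convergence.

We also use the classical single crossing property (\cite{McK}, \cite[Chapter 3]{Br}; see also \cite[Section 2]{Gi}). Let $g_1,g_2$ be bounded, with $g_1\ge g_2$ on $(-\infty,a)$ and $g_1\le g_2$ on $(a,\infty)$. Then for $t>0$,
\begin{equation}\label{SC}
V_tg_1(y)<V_tg_2(y)\quad\Longrightarrow\quad V_tg_1\le V_tg_2\ \text{ on }[y,\infty).
\end{equation}
This requires only that the difference solve a linear heat equation with a bounded potential.

For $\xi\ge2\ls$ we have $\frac\xi2\psi(\frac\xi2)\le\int_{\ls}^\xi\psi\le\xi\psi(\xi)$. Hence
\begin{equation}\label{omega}
\text{(KO)}\iff\int^\infty\omega(y)\d y<\infty,\qquad\omega(y):=r(e^y)^{-1/2}.
\end{equation}
\emph{Except in Section \ref{s:KO}, we assume (KO) from now on.}

\begin{lemma}\label{l:KO}
(1) The function $k(t)=V_t(\infty)$ is finite for $t>0$, solves $k'=-\psi(k)$, and decreases to $\ls$. Moreover $t\log\psi(k(t))\to0$ as $t\downarrow0$.

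(2) For each $a>0$ there is $C_a$ such that $u_0(t,x)\le C_ae^{\alpha t}\mP(B_t>x-a)$ for $t>0$, $x\ge a$.
\end{lemma}

\begin{pf}
(1) Since $\omega$ is decreasing and integrable at infinity, $y\omega(y)\to0$. Therefore
$$\int_{e^y}^\infty\frac{\d\lambda}{\psi(\lambda)}\le C\int_y^\infty\omega^2\le C\omega(y)\int_y^\infty\omega=o(1/y),\qquad y\to\infty.$$
So $k(t)$ is finite and is determined by $\int_{k(t)}^\infty\d\lambda/\psi(\lambda)=t$, and $t\log k(t)\to0$. Finally, $\psi(\lambda)=O(\lambda^2)$ at infinity.

(2) Define $U:(0,\infty)\to(\ls,\infty)$ by $\int_{U(x)}^\infty\frac12(\int_{\ls}^\xi\psi)^{-1/2}\d\xi=x$. Then $\frac12U''=\psi(U)$ and $U(0+)=\infty$. By the maximum principle, $V_t(N\one_{(-\infty,0)})\le U$ on $(0,\infty)$ for every $N$. On $x>a$ this function is a subsolution of $\partial_tu=\frac12\partial_x^2u+\alpha u$. It vanishes initially and is at most $U(a)$ at $x=a$. So it is at most $U(a)e^{\alpha t}\mP_x(\min_{s\le t}B_s\le a)$. Use the reflection principle and let $N\to\infty$.
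\end{pf}

\subsection{The front}

Decreasing traveling waves from $\ls$ to $0$ exist exactly for the speeds $c'\ge c$, and are unique up to translation \cite{KPP,KLMR}. The next lemma is the theorem of Kolmogorov, Petrovsky and Piskunov. We recall its proof to show that no moment condition is used. Write $h_t=h(t,m(t)+\cdot)$.

\begin{lemma}\label{l:KPP}
As $t\to\infty$, $h_t\to w$ uniformly. The convergence is increasing on $[0,\infty)$ and decreasing on $(-\infty,0]$. The function $\ell$ is continuous on $[0,\infty)$, $\ell(t)\to\infty$, and $\ell(t+s)-\ell(t)\to0$ locally uniformly in $s$. Consequently, for every $\eta>0$,
\begin{equation}\label{lip}
|\ell(s)-\ell(s')|\le C_\eta+\eta|s-s'|,\qquad s,s'\ge0.
\end{equation}
\end{lemma}

\begin{pf}
For $t>0$, $h(t,\cdot)$ decreases strictly from $\ls$ to $0$, so $m$ is well defined and continuous. Continuity at $0$ follows from $|h(t,\cdot)-\ls P_t\one_{(-\infty,0)}|\le Ct$. By \eqref{sub}, $\frac12\le e^{\alpha t}\mP(B_t>m(t))$. Since $e^{\alpha t}\mP(B_t>ct-L)\to0$ for each $L$, we get $\ell(t)\to\infty$.

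Let $0\le g\le\ls$ and suppose $V_tg(y)=h(t,y-a)$. Apply \eqref{SC} with $g_1=\ls\one_{(-\infty,a')}$ and let $a'\to a$ from either side. This gives $V_tg\ge h(t,\cdot-a)$ on $[y,\infty)$, and the reverse inequality on $(-\infty,y]$. The choice $g=h(s,\cdot)$ gives the monotonicity in $t$. The choice $g=w$ gives $h_t\le w$ on $[0,\infty)$ and $h_t\ge w$ on $(-\infty,0]$. With the gradient bound, $h_t$ converges uniformly to a nonincreasing $\tilde w$ with $\tilde w(0)=\ls/2$ and limits $\ls$ and $0$.

Now $h(t+s,m(t)+\cdot)\to V_s\tilde w$ uniformly, and locally uniformly in $s$. Hence $m(t+s)-m(t)$ has a finite limit $b(s)$, and $V_s\tilde w=\tilde w(\cdot-b(s))$. As $b$ is additive and measurable, $b(s)=c's$. So $\tilde w$ is a wave of speed $c'$, whence $c'\ge c$. Also $c'\le c$, because $\ell(t)\to\infty$. Thus $\tilde w=w$ and $w(m(t+s)-m(t)-cs)\to w(0)$ locally uniformly in $s$.
\end{pf}

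The delay is almost increasing and almost concave.

\begin{lemma}\label{l:concave}
For every $\eta>0$ there is $T$ such that, for $t'\ge t\ge T$ and $d\ge0$,
\begin{equation}\label{conc}
-\eta\le\ell(t'+d)-\ell(t')\le\ell(t+d)-\ell(t)+\eta.
\end{equation}
If $\ell(t)=o(\sqrt t)$, then as $s\vee s'\to\infty$,
\begin{equation}\label{reg}
|\ell(s)-\ell(s')|=o(1)\Big(1+\frac{|s-s'|}{\sqrt{s\vee s'}}\Big).
\end{equation}
\end{lemma}

\begin{pf}
Choose $\eps>0$ with $(1-\eps)\ls/2>w(\eta)$, and write $h_\infty=w$. By Lemma \ref{l:KPP} there is $T$ such that $h_s\ge(1-\eps)h_t$ on $\R$ for $T\le t\le s\le\infty$.

Apply $V_{t'-t}$ to $h_{t+d}\ge(1-\eps)h_t$, use \eqref{sub}, and evaluate at $m(t')-m(t)$. We get
$$h_{t'+d}\big(\ell(t'+d)-\ell(t')-\ell(t+d)+\ell(t)\big)\ge(1-\eps)\ls/2>w(\eta)\ge h_{t'+d}(\eta).$$
This is the upper bound. Similarly, applying $V_d$ to $w\ge(1-\eps)h_{t'}$ gives $w(\ell(t')-\ell(t'+d))>w(\eta)$, which is the lower bound.

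For \eqref{reg} let $s'=s+d$ with $d>0$. If $d\ge s'/4$, use $\sup_{[0,s']}|\ell|=o(\sqrt{s'})$. Otherwise put $j=\lfloor s/(2d)\rfloor\ge s/(4d)$, and sum \eqref{conc} with $t'=s$ over $t=s-d,\dots,s-jd$. This gives $j(\ell(s')-\ell(s)-\eta)\le\ell(s)-\ell(s-jd)=o(\sqrt s)$. The lower bound in \eqref{conc} completes the proof.
\end{pf}

Seen from $m(t)$, every solution converges. We set $w(z-a)=\ls$ if $a=\infty$ and $w(z-a)=0$ if $a=-\infty$.

\begin{proposition}\label{p:shift}
For every Borel $g:\R\to[0,\infty]$ there is $a\in[-\infty,\infty]$ such that $V_tg(m(t)+z)\to w(z-a)$ as $t\to\infty$, locally uniformly in $z$.
\end{proposition}

\begin{pf}
By the gradient bound it suffices to prove pointwise convergence. First let $g\le\ls$. Put $W(y)=\limsup_{t\to\infty}V_tg(m(t)+y)$ and
$$a=\sup\{b\in\R:W(y)>w(y-b)\text{ for some }y\}.$$
Then $W\le w(\cdot-a)$. Let $b<a$. There are $y\in\R$ and arbitrarily large $s$ such that $V_sg(m(s)+y)>h(s,m(s)+y-b)$. For these $s$, \eqref{SC} gives
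$$h(s,\cdot-b)\le V_sg+\ls\one_{(-\infty,m(s)+y)}\quad\text{on }\R.$$
Apply $V_t$ and use subadditivity:
$$h(s+t,x-b)\le V_{s+t}g(x)+h(t,x-m(s)-y).$$
Take $x=m(s+t)+z$ and let $t\to\infty$. Since $m(s+t)-m(t)\to cs$,
$$w(z-b)\le\liminf_{t\to\infty}V_tg(m(t)+z)+w(\ell(s)+z-y).$$
The last term tends to $0$ as $s\to\infty$, because $\ell(s)\to\infty$. Now let $b\uparrow a$.

For general $g$, fix $s>0$ and put $\eta_s=\ls/k(s)$ and $g_s=\eta_sV_sg\le\ls$. By \eqref{sub}, $V_tg_s\le V_{t+s}g\le\eta_s^{-1}V_tg_s$. By the first part there is $a_s$ such that, for every $z$, all limit points of $V_tg(m(t)+z)$ lie between $w(z-a_s)$ and $\eta_s^{-1}w(z-a_s)$. Let $s\to\infty$ along a sequence on which $a_s$ converges in $[-\infty,\infty]$, and note that $\eta_s\to1$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p:front}]
Let $a_f$ be the shift given by Proposition \ref{p:shift} for $g_f$. As $u_f\ge h$, we have $a_f\ge0$. By \eqref{sub},
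\begin{equation}\label{split}
u_0(t,\cdot)\le u_f(t,\cdot)\le u_0(t,\cdot)+V_t\check f.
\end{equation}
To show $a_f<\infty$, we check that both terms on the right, evaluated at $m(t)+z$, tend to $0$ as $t\to\infty$ and then $z\to\infty$.

By \eqref{low}, $h(2,x)\ge\ls\mP(B_2>x)$. So Lemma \ref{l:KO} gives $u_0(1,\cdot)\le Ch(2,\cdot)$ with $C\ge1$, and hence $u_0(t+1,\cdot)\le Ch(t+2,\cdot)$. If $f$ vanishes near $-\infty$, then $V_t\check f\le Ch(t,\cdot-R)$ for some $R$. If (M2) holds and $f\in\mathcal H$, use Lemmas \ref{l:quad} and \ref{l:M2} of the Appendix.

Let $f$ have compact support and fix $L$. For small $\eta$ we have $\eta\check f\le h(1,\cdot+L)$. Then \eqref{split} gives $w(-a_0)\le w(-a_{\eta f})\le w(-a_0)+w(L-c)$. Since $L$ is arbitrary, $a_{\eta f}\to a_0$.
\end{pf}

\subsection{A decomposition of $v_f$ and some estimates}

Let $f\in\mathcal B_b^+$ and $\hat u_f(t,\cdot)=V_t(g_f+\ls)$, so that $v_f=\hat u_f-u_f$. We have
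$$u_0\le u_f\le\hat u_f\le k,\qquad\hat u_f\ge\ls,\qquad v_f\le\ls.$$
Since $k(t)\to\ls$, the process started from $\mu$ dies out with probability $e^{-\ls\langle1,\mu\rangle}$. The Markov property then gives $Q_f=(e^{-u_f}-e^{-\hat u_f})/(1-e^{-\ls})$. Therefore
\begin{equation}\label{Qv}
Q_f(t,x)\sim\frac{v_f(t,x)}{e^{\ls}-1}\qquad\text{if }t\to\infty\text{ and }v_f(t,x)\to0.
\end{equation}

For $s\ge1$ we have $0\le\psi'(k(s))-q\le C(k(s)-\ls)\le Ce^{-qs}$, so we may define
$$\chi(t)=\exp\Big\{qt-\int_t^\infty\big(\psi'(k(s))-q\big)\d s\Big\}.$$
Then $\chi(t)\le e^{qt}$, $\chi(t)\sim e^{qt}$ and $\chi'=\psi'(k)\chi$. Thus $\chi\psi(k)$ is constant, and in particular $\chi(0+)=0$. Put
$$H_f(s,z)=\chi(s)\int_{u_f(s,z)}^{\hat u_f(s,z)}\big(\psi'(k(s))-\psi'(\lambda)\big)\d\lambda,\qquad\zeta(s,z)=1-\frac{u_0(s,z)}{k(s)}.$$

\begin{proposition}\label{p:duhamel}
There is $C$, independent of $f$, such that $0\le H_f(s,z)\le Ce^{qs}\zeta(s,z)^2$ for all $s>0$ and $z\in\R$. Moreover,
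\begin{equation}\label{duhamel}
\chi(t)v_f(t,x)=\int_0^t\int_\R p_{t-s}(x-z)H_f(s,z)\,\d z\,\d s.
\end{equation}
\end{proposition}

\begin{pf}
For $0\le\lambda\le k$, concavity gives $\psi'(\lambda)+\alpha\ge\frac\lambda k(\psi'(k)+\alpha)$. Integrating this over $[0,k]$ gives $\frac k2(\psi'(k)+\alpha)\le\psi(k)+\alpha k$. Hence
$$0\le H_f\le\chi\,(\psi'(k)+\alpha)\int_{u_0}^k\Big(1-\frac\lambda k\Big)\d\lambda\le\chi\,(\psi(k)+\alpha k)\,\zeta^2.$$
Here $\chi\psi(k)$ is constant. Also $\chi k\le Ce^{qs}$: this is clear for $s\ge1$, and for $s\le1$ we have $k\le C\psi(k)$.

By \eqref{kpp}, $\partial_t(\chi v_f)=\frac12\partial_x^2(\chi v_f)+H_f$ for $t>0$. Apply Duhamel's formula from time $\eps$ and let $\eps\downarrow0$. The initial term is at most $\ls\chi(\eps)$, which tends to $0$.
\end{pf}

\begin{lemma}\label{l:zeta}
For all $s>0$, $z\in\R$ and $b\in(0,\gamma)$,
$$\zeta(s,z)\le\mP(B_s\le z),\qquad\zeta(s,z)\le C_b\,e^{b(z-m(s))}.$$
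\end{lemma}

\begin{pf}
The first bound is \eqref{low} with $N\to\infty$. It gives $\zeta(s,z)\le e^{bz+b^2s/2}$, hence the second bound on bounded time intervals.

As $b<\gamma$, there is $\eps>0$ with $b^2/2+b(c+\eps)\le q-\eps$. Put $\tilde m(s)=\int_s^{s+1}m$. By Lemma \ref{l:KPP}, $\tilde m-m$ is bounded, and there are $T$ and $R$ such that
$$\tilde m'(s)\le c+\eps,\qquad\psi'(u_0)\ge\psi'(h)\ge q-\eps$$
on the domain $\{s>T,\ z<\tilde m(s)-R\}$. By convexity of $\psi$, the bounded nonnegative function $k-u_0$ is a subsolution of $\partial_su=\frac12\partial_z^2u-(q-\eps)u$ on this domain. The function $Ce^{b(z-\tilde m(s))}$ is a supersolution there. For large $C$ it dominates $k-u_0$ at time $T$, and also wherever $s\ge T$ and $z\ge\tilde m(s)-R$. The maximum principle finishes the proof.
\end{pf}

Since $v_f\le k\zeta$, Lemma \ref{l:zeta} shows that \eqref{Qv} applies whenever $m(t)-x\to\infty$.

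\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:KO}}\label{s:KO}

Suppose that (KO) fails, and put $t_j=\min\{1/r(e^{3j}),1/j\}$, a decreasing sequence. Then $\sum_j\sqrt{t_j}=\infty$. Otherwise $j\sqrt{t_j}\to0$, so that $\sqrt{t_j}=\omega(3j)$ for large $j$, contradicting \eqref{omega}.

If $e^{3j}\ge\ls$, then $V_{t_j}(e^{3j})\ge e^{3j-1}$ by \eqref{FK}. Since $\mP(B_1<-1)>e^{-2}$, \eqref{low} gives
$$V_{t_j}\big(e^{3j}\one_{(-\infty,a)}\big)\ge e^{3(j-1)}\one_{(-\infty,a+\sqrt{t_j})},\qquad a\in\R.$$
Fix $t>0$, $x\in\R$ and $R>x\vee1$. For large $i$, choose $i'$ with $R\le\sum_{j=i+1}^{i'}\sqrt{t_j}\le R+1$. Then $s:=\sum_{j=i+1}^{i'}t_j\le(R+1)/\sqrt i<t$. Applying the last display for $j=i',\dots,i+1$ gives $u_0(s,\cdot)\ge e^{3i}\one_{(-\infty,R)}$. By \eqref{low} again,
$$u_0(t,x)\ge V_{t-s}(e^{3i})\,\mP(B_{t-s}<R-x)\ge V_t(e^{3i})\,\mP(B_t<R-x).$$
Let $i\to\infty$ and then $R\to\infty$. We get $u_0(t,x)\ge V_t(\infty)$, that is, $\P(M_t\le x)\le\P(X_t=0)$. Hence $\P(M_t\le x,\,X_t\ne0)=0$ for all $x$. \hfill$\Box$

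\subsection{Proof of Theorem \ref{t:main}(1): $\liminf x/t\ge-\gamma$}

For $0\le s\le t$ write
$$\xi=x+\gamma t,\qquad\tau=t-s,\qquad D(s)=m(s)-x-\gamma\tau=\kappa s-\ell(s)-\xi.$$
Passing to subsequences, we may assume that $\xi/t\to\xi_0\in[0,\kappa]$. Since $q+\gamma^2/2=\gamma\kappa$,
\begin{equation}\label{tilt}
e^{-q\tau}p_\tau(m(s)-x+y)=e^{-\gamma(ct-x)}e^{\gamma\ell(s)}e^{-\gamma y}p_\tau(D(s)+y).
\end{equation}
Put $F(s,y)=e^{-\gamma y-qs}H_f(s,m(s)+y)$. By Proposition \ref{p:duhamel}, Lemma \ref{l:zeta} with $b=3\gamma/4$, and Proposition \ref{p:front},
\begin{equation}\label{F}
0\le F(s,y)\le Ce^{-\gamma|y|/2},\qquad\lim_{s\to\infty}F(s,y)=e^{-\gamma y}A(w(y-a_f)).
\end{equation}
As $A>0$ on $[0,\ls)$, it follows that $K_f\in(0,\infty)$ and $\int F(s,y)\d y\to K':=(e^{\ls}-1)K_f$. Define
$$J=\int_0^te^{\gamma\ell(s)}p_\tau(D(s))\,\d s,\qquad J_F=\int_0^te^{\gamma\ell(s)}\int_\R p_\tau(D(s)+y)F(s,y)\,\d y\,\d s.$$
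By \eqref{tilt}, the integral in the theorem equals $e^{-\gamma(ct-x)}J$. By \eqref{duhamel} and \eqref{tilt}, $v_f(t,x)\sim e^{-\gamma(ct-x)}J_F$. So we must prove that $J_F\sim K'J$.

We have $D(0)=-\xi$ and $D(t)=m(t)-x\to\infty$. If $\xi>0$, let $s_0\in(0,t)$ be a zero of $D$. If $\xi\le0$, let $s_0=0$. Put $\tau_0=t-s_0$. Using \eqref{lip}, in both cases
\begin{equation}\label{s0}
\tau_0\to\infty,\qquad D(s_0)=o(\tau_0),\qquad s_0/t\to\xi_0/\kappa.
\end{equation}

\begin{lemma}\label{l:bad}
For each $\eps\in(0,\gamma/4]$, the set $\mathcal E_\eps=\{s\in(0,t):|D(s)|\ge\eps\tau\}$ contributes $o(J)$ to both $J$ and $J_F$.
\end{lemma}

\begin{pf}
Integrating over $[s_0,s_0+1]$ and using \eqref{lip} and \eqref{s0} gives $J\ge e^{\gamma\ell(s_0)-o(\tau_0)}$. By \eqref{lip}, $|D(s)-D(s_0)|\ge\frac\kappa2|s-s_0|-C$. So on $\mathcal E_\eps$,
$$\tau_0+|s-s_0|\le\tau+2|s-s_0|\le\Big(\frac1\eps+\frac4\kappa\Big)|D(s)|+o(\tau_0).$$
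Thus there is $\mu>0$ such that $|D(s)|\ge\mu(\tau_0+|s-s_0|)\ge1$ on $\mathcal E_\eps$ for large $t$.

On this set, $p_\tau(D)\le Ce^{-D^2/(4\tau)}\le Ce^{-\eps|D|/4}$. Let $\lambda=\pm\eps$ have the sign of $D$. By \eqref{F},
$$\int p_\tau(D+y)F(s,y)\d y\le C\int p_\tau(D+y)e^{\lambda y}\d y=Ce^{-\eps|D|+\eps^2\tau/2}\le Ce^{-\eps|D|/2}.$$
Finally, $\gamma\ell(s)\le\gamma\ell(s_0)+C+\eps\mu|s-s_0|/8$ by \eqref{lip}. Both contributions are therefore at most $Ce^{\gamma\ell(s_0)-\eps\mu\tau_0/4}$.
\end{pf}

\begin{lemma}\label{l:small}
For each fixed $S$, the interval $[0,S]$ contributes $o(J)$ to $J$.
\end{lemma}

\begin{pf}
If $\xi_0>0$, then $(0,S]\subset\mathcal E_\eps$ for small $\eps$ and large $t$. If $\xi_0=0$, then $p_{t-s}(D(s))/p_t(\xi)\to1$ locally uniformly in $s$. The contribution of $[0,S]$ is then $O(p_t(\xi))$, while $J/p_t(\xi)\to\infty$ because $\int_0^\infty e^{\gamma\ell(s)}\d s=\infty$.
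\end{pf}

Now let $s\notin\mathcal E_\eps$. By \eqref{lip}, $\eps\tau>D(s)\ge D(t)-C(1+\tau)$, so $\tau\to\infty$ uniformly in such $s$. The ratio of the integrands of $J_F$ and $J$ is
$$\int_\R e^{-yD(s)/\tau-y^2/(2\tau)}F(s,y)\,\d y,\qquad\text{where }|D(s)|/\tau<\eps\le\gamma/4.$$
By \eqref{F} this ratio is bounded. It is arbitrarily close to $K'$ for all $s\ge S$ outside $\mathcal E_\eps$, once $\eps$ is small and $S$ and $t$ are large. With Lemmas \ref{l:bad} and \ref{l:small}, this proves $J_F\sim K'J$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:main}(2): $\limsup x/t<-\gamma$}

Put $G_\theta(s)=\int_\R e^{-\theta z-\theta^2s/2}H_f(s,z)\d z$. Multiplying \eqref{duhamel} by $e^{-\theta x}$ and integrating in $x$ gives
\begin{equation}\label{laplace}
\chi(t)e^{-\theta^2t/2}\int_\R e^{-\theta z}v_f(t,z)\d z=\int_0^tG_\theta(s)\d s.
\end{equation}
So $\Lambda_f(\theta)=\int_0^\infty G_\theta(s)\d s$, and this is at least the left side of \eqref{laplace} for every $t$.

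\begin{lemma}\label{l:Lambda}
Let $\theta_0>\gamma$.
\begin{itemize}
\item[(1)] There are $C,\mu>0$, independent of $f$, such that for $\theta\ge\theta_0$ and $s>0$,
$$G_\theta(s)\le Ce^{-\mu\theta s},\qquad G_\theta(s)\le Ce^{(q-\theta^2/4)s}.$$
\item[(2)] $\Lambda_f$ is finite and continuous on $(\gamma,\infty)$, and $\Lambda_{\eta f}(\theta)\to\Lambda_0(\theta)$ as $\eta\downarrow0$.
\item[(3)] For every $\eps>0$, $\inf_{\theta\ge\theta_0}e^{\eps\theta}\Lambda_f(\theta)>0$.
\end{itemize}
\end{lemma}

\begin{pf}
(1) For $\lambda>0$ we have $\int e^{-\lambda z}\mP(B_s\le z)\d z=\lambda^{-1}e^{\lambda^2s/2}$. Bound the two factors of $\zeta^2$ by the two estimates of Lemma \ref{l:zeta}, and use $m(s)\ge(c-\eta)s-C_\eta$. This gives
$$G_\theta(s)\le C\exp\big\{\big(q+b^2/2-b(c-\eta)-b\theta\big)s\big\}.$$
For $b=\gamma$ and $\eta=0$ the coefficient of $s$ would be $\gamma(\gamma-\theta)$. So for $b$ close to $\gamma$ and small $\eta$, it is at most $-\mu\theta$ for all $\theta\ge\theta_0$. For the second bound use $\zeta^2\le e^{\theta z/2+\theta^2s/8}\mP(B_s\le z)$.

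(2) By \eqref{sub}, $u_{\eta f}$ and $\hat u_{\eta f}$ differ from $u_0$ and $\hat u_0$ by at most $\eta e^{\alpha t}\|f\|_\infty$. So $H_{\eta f}\to H_0$ pointwise. Both limits now follow by dominated convergence, first in $z$ using $H_f\le Ce^{qs}\mP(B_s\le z)$, and then in $s$ using (1).

(3) By \eqref{split},
$$v_f(s,z)\ge V_s(\check f+\ls)(z)-V_s\check f(z)-u_0(s,z)\ge\ls-Cs-u_0(s,z),\qquad s\le1.$$
By Lemma \ref{l:KO}(2), $v_f(s,z)\ge\ls/2$ for $z\ge\eps$ and $s$ small enough. So \eqref{laplace} shows that $\Lambda_f>0$. For large $\theta$, taking $t=\eps/\theta$ and $z\in[\eps,2\eps]$ in \eqref{laplace} gives
$$\Lambda_f(\theta)\ge\tfrac12\ls\eps\,\chi(\eps/\theta)\,e^{-5\eps\theta/2}.$$
Since $\chi\psi(k)$ is constant, Lemma \ref{l:KO}(1) gives $\log\chi(\eps/\theta)=o(\theta)$. As $\eps$ is arbitrary and $\Lambda_f$ is continuous, (3) follows.
\end{pf}

Let $\theta=-x/t\ge\theta_0>\gamma$, and consider the probability measure
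$$\pi_\theta(\d s,\d z)=\Lambda_f(\theta)^{-1}e^{-\theta z-\theta^2s/2}H_f(s,z)\,\d z\,\d s$$
on $(0,\infty)\times\R$. Completing the square in \eqref{duhamel} gives
\begin{equation}\label{ratio}
\frac{\chi(t)v_f(t,x)}{\Lambda_f(\theta)p_t(x)}=\int\one_{\{s<t\}}\sqrt{\frac t{t-s}}\exp\Big\{-\frac{(z+\theta s)^2}{2(t-s)}\Big\}\,\pi_\theta(\d s,\d z).
\end{equation}
By Lemma \ref{l:Lambda}(1), and (3) with $\eps=\mu/2$, the density of $s$ under $\pi_\theta$ is at most $Ce^{-\mu\theta_0s/2}$ on $[1,\infty)$. Hence the region $s>t/2$ contributes $o(1)$ to \eqref{ratio}. On $s\le t/2$ the integrand is at most $\sqrt2$, and it tends to $1$ uniformly on bounded sets of $(s,z+\theta s)$. It remains to show that the laws of $(s,z+\theta s)$ under $\pi_\theta$, $\theta\ge\theta_0$, are tight.

For $\theta\in[\theta_0,\theta_1]$ and $s\le S$, the density of $\pi_\theta$ is bounded by the integrable function $C(e^{-\theta_0z}+e^{-\theta_1z})\mP(B_s\le z)$. With the tail bound on $s$, this gives tightness for bounded $\theta$.

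Let $\theta\to\infty$. The second bound of Lemma \ref{l:Lambda}(1) gives $\int_{1/\theta}^\infty G_\theta(s)\d s\le Ce^{-\theta/4}$. For $s\le1/\theta$ and $|z|>2$ we have $e^{-\theta z}H_f(s,z)\le Ce^{-\theta|z|}$. Indeed, this is clear for $z>2$, and for $z<-2$ it follows from $\zeta^2\le e^{-z^2/s}\le e^{-2\theta|z|}$. Therefore
$$\pi_\theta\big(s>1/\theta\ \text{ or }\ |z|>2\big)\le Ce^{-\theta/4}/\Lambda_f(\theta)\to0$$
by Lemma \ref{l:Lambda}(3). So \eqref{ratio} tends to $1$, and \eqref{Qv} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:M1}}

The equivalence of (a) and (b) is Lemma \ref{l:M1} in the Appendix. We keep the notation of Section 3.2, where we showed that $Q_f\sim K_fe^{-\gamma(ct-x)}J$.

\begin{lemma}\label{l:laplace}
Suppose that $\xi_0>0$ and that $\ell(s)-\ell(s_0)=o(1)(1+|s-s_0|/\sqrt{\tau_0})$, uniformly for $s\ge0$ with $|s-s_0|\le\tau_0/2$. Then $J\sim\kappa^{-1}e^{\gamma\ell(s_0)}$.
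\end{lemma}

\begin{pf}
Off $\mathcal E_{\gamma/4}$ we have $|D(s)|<\frac\kappa4(\tau_0+|s-s_0|)$. Since $D(s_0)=0$, \eqref{lip} then forces $|s-s_0|\le\tau_0/2$ for large $t$. By Lemma \ref{l:bad} we may restrict $J$ to this interval. Put $s=s_0+z\sqrt{\tau_0}$. Then $\ell(s)-\ell(s_0)=o(1+|z|)$ and $D(s)=\kappa z\sqrt{\tau_0}+o(1+|z|)$, while $s_0/\sqrt{\tau_0}\to\infty$. By dominated convergence, $e^{-\gamma\ell(s_0)}J\to\int p_1(\kappa z)\d z=1/\kappa$.
\end{pf}

Assume (b). Put $s_*=\xi_+/\kappa$, $Y(s)=\kappa s-\xi$ and
$$I=\int_0^\infty e^{\gamma\ell(s)}p_t(Y(s))\d s=\kappa^{-1}\mE\big[e^{\gamma\ell(\sigma)};\sigma>0\big].$$
Formula \eqref{closed} amounts to $J\sim I$, which we prove in the first two steps.

\smallskip
{\it Step 1: $\xi_0>0$.} Both $s_0$ and $s_*$ are of order $t$, and $s_0-s_*=\ell(s_0)/\kappa=o(\sqrt t)$. By \eqref{reg}, $\ell(s_0)-\ell(s_*)\to0$ and Lemma \ref{l:laplace} applies. Hence $J\sim\kappa^{-1}e^{\gamma\ell(s_*)}$, which proves (c). By \eqref{reg} and dominated convergence, also $I\sim\kappa^{-1}e^{\gamma\ell(s_*)}$.

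\smallskip
{\it Step 2: $\xi_0=0$.} Fix $\eta\in(0,1)$ and let $\mathcal G=\{s\ge0:|Y(s)|\sqrt s\le\eta t\}$. Uniformly on $\mathcal G$ we have $s=o(t)$ and $Y(s)=o(t)$. Since $D=Y-\ell$ and $|\ell(s)|\le C(1+\sqrt s)$, on $\mathcal G$
$$\Big|\log\frac{p_\tau(D(s))}{p_t(Y(s))}\Big|\le C\Big(\frac st+\frac{Y^2s}{t^2}+\frac{|Y\ell|}t+\frac{\ell^2}t\Big)\le C\eta+o(1).$$
The interval $(t/2,t)$ lies in $\mathcal E_{\gamma/4}$ for large $t$, so it is negligible in $J$. It thus suffices to show that $\mathcal G^c$ contributes $o(I)$ to $I$, and that $\mathcal G^c\cap[0,t/2]$ contributes $o(I)$ to $J$.

The function $\varphi(s)=(Y(s)^2-Y(s_*)^2)/(2t)$ is convex, vanishes at $s_*$, and satisfies
\begin{equation}\label{phi}
\varphi(s)\ge\frac{\kappa|s-s_*|\,|Y(s)|}{2t}\quad(s\ge0),\qquad\varphi(s)\ge\frac{\kappa\eta}2\,\frac{|s-s_*|}{\sqrt s}\quad(s\notin\mathcal G).
\end{equation}
As $t\to\infty$, uniformly off $\mathcal G$, we have $s\to\infty$ and $|s-s_*|/\sqrt s\to\infty$. The first claim holds because $\xi=o(t)$, and it implies the second if $\xi\le0$. If $\xi>0$, then $\kappa|s-s_*|/\sqrt s>\eta t/s$, which handles $s=o(t)$. For $s$ at least of order $t$, use $s_*=o(t)$.

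By \eqref{phi}, \eqref{reg} and (b), it follows that uniformly off $\mathcal G$
$$\varphi(s)\to\infty,\qquad\ell(s)-\ell(s_*)=o(\varphi(s)),\qquad|Y(s)\ell(s)|/t=o(\varphi(s)).$$
Also $D^2/(2\tau)\ge Y^2/(2t)-|Y\ell|/t$. So with $N=e^{\gamma\ell(s_*)}p_t(Y(s_*))$, both contributions are at most
$$CN\int_{\mathcal G^c}e^{-\varphi/2}=o(N)\int_0^\infty e^{-\varphi/4}=o(N)\int_{s_*}^\infty e^{-\varphi}.$$
The last step uses the symmetry of $\varphi$ about $s_*$ when $s_*>0$, and $\varphi(s_*+y)\ge4\varphi(s_*+y/4)$. By \eqref{conc}, $\ell(s)\ge\ell(s_*)-C$ for $s\ge s_*$. Hence $I\ge C^{-1}N\int_{s_*}^\infty e^{-\varphi}$, and $J\sim I$ follows.

\smallskip
{\it Step 3: (c) implies (b).} By Lemma \ref{l:KPP} we can choose $z_t\to\infty$, with $z_t=o(t)$, so slowly that
$$\sup_{0\le d\le2z_t/\kappa}|\ell(t)-\ell(t-d)|\to0.$$
Take $x=m(t)-z_t$. Then $\tau_0\sim z_t/\kappa$ by \eqref{lip}, and Lemma \ref{l:laplace} gives $J\sim\kappa^{-1}e^{\gamma\ell(t)}$. Comparing with (c), we get $\ell(t)-\ell(t')\to0$, where
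$$t'=(x+\gamma t)/\kappa=t-(\ell(t)+z_t)/\kappa.$$
Hence $\ell(t)^2-\ell(t')^2=o(\ell(t))=o(t-t')$. Given $\eta>0$, choose $T$ such that $\ell(t)^2-\ell(t')^2\le\eta(t-t')$ and $0\le t'\le t-1$ for all $t\ge T$. Iterating $t\mapsto t'$ until it falls below $T$ gives $\ell(t)^2\le\sup_{[0,T]}\ell^2+\eta t$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:M2}}

The statement about $\ell_\infty$ is Lemma \ref{l:M2}. Under (M2) we have $e^{\gamma\ell(s)}\sim e^{\gamma\ell_\infty}s^\nu$, so \eqref{closed} applies. Since $\xi_-=o(t)$, the Gaussian variable $\sigma$ satisfies $\mP(\sigma\le S\,|\,\sigma>0)\to0$ for each $S$. Hence $\mE[e^{\gamma\ell(\sigma)};\sigma>0]\sim e^{\gamma\ell_\infty}\mE[\sigma_+^\nu]$, which is \eqref{explicit}.

Suppose that (M2) fails, so that $e^{\gamma\ell(s)}/s^\nu\to\infty$. Let $x=c\delta t$ with $\delta\in[1-\rho,1)$. Then $s_0=0$ if $\delta=1-\rho$, and otherwise $s_0/t$ has a limit in $(0,1)$. In both cases $D(s_0)=0$. So by \eqref{lip}, $p_\tau(D(s))\ge C^{-1}t^{-1/2}$ on $[s_0+\sqrt t,s_0+2\sqrt t]$. Therefore $J/(s_0+\sqrt t)^\nu\to\infty$, which is the last assertion. \hfill$\Box$

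\appendix
\section{Appendix}

Here we relate the size of $\ell$ to the tail of $n$. The proofs do not use Proposition \ref{p:front}. Put $\bar n(z)=\int_z^\infty y\,n(\d y)$. The function $(e^{-y}-1+y)/y$ is at most $1\wedge y$, and is at least $e^{-1}$ for $y\ge1$. Hence, for $\lambda\le1$,
$$e^{-1}\bar n(1/\lambda)\le r(\lambda)\le\bar n(\lambda^{-1/2})+C\lambda^{1/2}.$$
It follows that
\begin{equation}\label{equiv}
\text{(M1)}\iff r(e^{-y})=o(y^{-2/3}),\qquad\text{(M2)}\iff\int^\infty y\,r(e^{-y})\d y<\infty.
\end{equation}

The first lemma collects tail estimates; compare \cite{KLMR,BH} for part (1).

\begin{lemma}\label{l:quad}
(1) As $z\to\infty$, $w(z)=e^{-(c+o(1))z}$. If (M2) fails, then $e^{cz}w(z)/z\to\infty$.

(2) If $f\in\mathcal H$ and $g=\ls\one_{(-\infty,0)}+\check f$, then $\limsup_{t\to\infty}V_tg(\bar m(t)+z)\le Cze^{-cz}$ for $z\ge1$.
\end{lemma}

\begin{pf}
(1) The function $W=e^{cz}w$ satisfies $W''=2r(w)W$ and $W(-\infty)=0$. So it is convex and increasing, and $W(z)\ge\eps z$ on $[0,\infty)$ for some $\eps>0$. The positive function $\phi=W'/W$ solves $\phi'=2r(w)-\phi^2$, and $r(w(z))\to0$. Hence $\phi(z)\to0$, which is the first claim. For large $z$ we have $W''(z)\ge2\eps z\,r(e^{-cz})$. If (M2) fails, \eqref{equiv} gives $W'(\infty)=\infty$.

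(2) Let $N=\max(\ls,\|g\|_\infty)$, so that $V_tg\le N$. Since $\psi''$ is positive and nonincreasing,
$$\psi(\lambda)\ge\psi_1(\lambda):=-\alpha\lambda+\tfrac12\psi''(N)\lambda^2\quad\text{on }[0,N].$$
By comparison, $V_tg$ is at most the function $u_f$ associated with $\psi_1$. As $\psi_1$ satisfies (H1)--(H2), \eqref{rsz} applies to it. The minimal speed waves of the quadratic equation are $O(ze^{-cz})$ at infinity \cite{Br}.
\end{pf}

\begin{lemma}\label{l:M2}
$\bar m(t)-m(t)$ has a finite limit if (M2) holds, and tends to $+\infty$ otherwise.
\end{lemma}

\begin{pf}
Suppose that $\bar m(t)-m(t)\le L$ along a sequence $t\to\infty$. Then $h(t,m(t)+L+z)\le h(t,\bar m(t)+z)$ along it. Lemma \ref{l:quad}(2) with $f=0$ gives $w(z+L)\le Cze^{-cz}$ for $z\ge1$. By Lemma \ref{l:quad}(1), (M2) must hold.

For the converse we use A\"id\'ekon's theorem \cite[Theorem 1.1]{Ai}. It concerns a supercritical non-lattice branching random walk whose first generation positions $(\xi_i)$ satisfy
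$$\mE\sum e^{-\xi_i}=1,\qquad\mE\sum\xi_ie^{-\xi_i}=0,\qquad\mE\sum\xi_i^2e^{-\xi_i}<\infty,$$
and for which $\mE[\Sigma\log_+^2\Sigma]$ and $\mE[\Sigma'\log_+\Sigma']$ are finite, where $\Sigma=\sum e^{-\xi_i}$ and $\Sigma'=\sum(\xi_i)_+e^{-\xi_i}$. It states that, on survival, the minimum of generation $j$ minus $\frac32\log j$ converges in law to a finite random variable.

Let $Z$ be the skeleton \cite{BKM}. It is the branching Brownian motion with rate $q$ and offspring law
$$\mathsf p_j=\frac1{q\ls}\Big(\beta(\ls)^2\one_{\{j=2\}}+\int_0^\infty\frac{(\ls y)^j}{j!}e^{-\ls y}n(\d y)\Big),\qquad j\ge2.$$
Its mean size is $e^{\alpha t}$, and its maximum $M_t^Z$ satisfies $h(t,x)=\ls\mP(M_t^Z>x)$. Observe $Z$ at integer times, and map a position $z$ at time $j$ to $c(cj-z)$. Given the number $N$ of particles at time $1$, each $\xi_i$ is Gaussian with mean and variance $c^2$. This gives the first three conditions.

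The function $\Theta(y)=y\log^2(e+y)$ is convex and satisfies $\Theta(yy')\le4\Theta(y)\Theta(y')$. Condition (M2) gives $\sum\Theta(j)\mathsf p_j<\infty$, and hence $\mE\,\Theta(N)<\infty$ by \cite[Section III.6]{AN}. By Jensen's inequality,
$$\mE\,\Theta\Big(\sum_{i\le N}(1+|\xi_i|)e^{-\xi_i}\Big)\le4\,\mE\,\Theta(N)\;\mE\,\Theta\big((1+|\xi_1|)e^{-\xi_1}\big)<\infty.$$
This gives the last two conditions, so $M_j^Z-\bar m(j)$ converges in law. By Lemma \ref{l:KPP}, so does $M_j^Z-m(j)$. Hence $\bar m(j)-m(j)$ converges, and Lemma \ref{l:KPP} extends this to real times.
\end{pf}

The exponent $2/3$ in the last lemma agrees with the algebraic delays found in \cite{BH}.

\begin{lemma}\label{l:M1}
$\ell(t)=o(\sqrt t)$ if and only if (M1) holds.
\end{lemma}

\begin{pf}
By \eqref{FK} and Girsanov's theorem,
\begin{equation}\label{gir}
h(t,ct+y)=\ls e^{-cy}\,\mE_y\Big[e^{cB_t}\exp\Big\{-\int_0^tr\big(h(t-s,c(t-s)+B_s)\big)\d s\Big\};B_t<0\Big].
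\end{equation}
In particular $r(h(s,cs+y))\le\bar r(y):=r(\ls e^{-cy_+})$.

Assume (M1), so that $\bar r(y)=o(y^{-2/3})$. Fix $\eps>0$ and put $\phi(s)=\eps t^{-1/4}\min(s,t-s)$ and
$$E_\phi=\{B_s\ge\phi(s)-1\text{ for all }s\le t,\ -1<B_t<0\}.$$
For the zero function, the reflection principle gives $\mP(E_0)\ge C^{-1}t^{-3/2}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
$$\mP(E_\phi)\ge\mP(E_0)^2\exp\Big\{-\int_0^t(\phi')^2\Big\}=\mP(E_0)^2e^{-\eps^2\sqrt t}.$$
On $E_\phi$,
$$\int_0^t\bar r(B_s)\d s\le2\eps^{-1}t^{1/4}\int_{-1}^{\eps t^{3/4}}\bar r(y)\d y=o(\sqrt t).$$
As $\eps$ is arbitrary, \eqref{gir} gives $h(t,ct)\ge e^{-o(\sqrt t)}$. On the other hand, $h(t,ct)\le w(\ell(t))=e^{-(c+o(1))\ell(t)}$ by Lemmas \ref{l:KPP} and \ref{l:quad}. Hence $\ell(t)=o(\sqrt t)$.

Conversely, assume $\ell(t)=o(\sqrt t)$ and put $L=t^{3/4}$. We have $h(s-L,\cdot)\ge\frac{\ls}2\one_{(-\infty,m(s-L))}$. So by \eqref{low}, for large $t$, $2L\le s\le t$ and $y\le L$,
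$$h(s,cs+y)\ge\tfrac{\ls}2\,\mP\big(B_L>(c+1)L+\ell(s-L)\big)\ge e^{-C_1L}.$$
Use \eqref{gir} at $y=-\ell(t)$, and split according to whether $B$ exceeds $L$ before time $t$. This gives
$$\tfrac12e^{-c\ell(t)}\le\exp\big\{-(t-2L)\,r(e^{-C_1L})\big\}+e^{-\sqrt t/2}.$$
Therefore $r(e^{-C_1L})=o(t^{-1/2})=o(L^{-2/3})$, which is (M1) by \eqref{equiv}.
\end{pf}

\end{document}
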